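\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{q^*}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Modularity of Erd\H{o}s--R\'enyi random graphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modularity $\q(G)$ of a graph $G$ is a number in $[0,1)$ which measures how clearly $G$ splits into communities. McDiarmid and Skerman proved that $\q(\Gnp)$ passes through three phases as $p$ grows, and that with high probability it has order $(np)^{-1/2}$ when $np\ge1$ and $p$ stays away from~$1$.

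We give short proofs of both theorems in full, quoting only textbook inequalities. The upper bound of order $(np)^{-1/2}$ comes from a single union bound, once modularity is read as a covariance. The lower bound comes from a greedy bisection whose steps are independent. The proofs give explicit constants, and show that the order is $\sqrt{(1-p)/np}$ throughout the range $1\le np\le n-625$.
\end{abstract}

\section{Introduction}\label{sec.intro}

After fixing notation, we state the two main theorems of McDiarmid and Skerman~\cite{MS} on the modularity of $\Gnp$. We then compare the proofs given here with the earlier ones, say where their ingredients come from, and outline the remaining sections.

\subsection{Definitions}

Modularity is the quantity which many clustering algorithms try to maximise. To judge whether a score found in a network is meaningful, one needs to know what scores occur in a random graph.

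For disjoint sets $A,B$ of vertices, write $e(A)$ for the number of edges inside $A$, write $e(A,B)$ for the number joining $A$ to $B$, and write $\vol(A)$ for the total degree of $A$.

\begin{defn}[Newman and Girvan~\cite{NG}]
If a graph $G$ has $m\ge1$ edges, then a partition $\cA$ of its vertices has \emph{score}
\[
q_\cA(G)=\sum_{A\in\cA}\frac{e(A)}{m}-\sum_{A\in\cA}\Big(\frac{\vol(A)}{2m}\Big)^2 .
\]
The \emph{modularity} $\q(G)$ is the largest score of a partition. If $m=0$ we put $\q(G)=0$.
\end{defn}

The two sums are called the \emph{edge contribution} and the \emph{degree tax}. Always $0\le\q(G)<1$.

In the random graph $\Gnp$, each pair from $[n]=\{1,\dots,n\}$ is an edge with probability $p=p(n)$, independently of the others. An event holds \emph{whp} if its probability tends to~$1$ as $n\to\infty$. When discussing $\Gnp$ we write
\[
m=e(\Gnp),\qquad \mu=\E[m]=\tbinom n2p,\qquad \nu=np(1-p).
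\]
If $n^2p\to\infty$ then $m=(1+o(1))\mu$ whp by Chebyshev's inequality, and we use this freely.

Besides the inequalities of Markov, Chebyshev and H\"older, we need only Bernstein's inequality~\cite[Theorem~2.10]{BLM}. Let $X$ be a finite sum of independent random variables, each always within~$1$ of its mean, and let $\var(X)\le\sigma^2$. Then
\begin{equation}\label{eq.bern}
\pr\big(X-\E[X]\ge\sqrt{2\sigma^2t}+t/3\big)\le e^{-t}\qquad\text{for all }t>0.
\end{equation}

\subsection{Results on the modularity of $\Gnp$}

The first result is the Three Phases Theorem, which is Theorem~1.1 of~\cite{MS}.

\begin{thm}\label{thm.phases}
Let $0<p=p(n)\le1$.
\begin{enumerate}
\item[(a)] If $n^2p\to\infty$ and $np\le1+o(1)$, then $\q(\Gnp)\to1$ in probability.
\item[(b)] For any constants $1<c_0\le c_1$ there is $\delta=\delta(c_0,c_1)>0$ such that $\delta<\q(\Gnp)<1-\delta$ whp, whenever $c_0\le np\le c_1$ for all large $n$.
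\item[(c)] If $np\to\infty$, then $\q(\Gnp)\to0$ in probability.
\end{enumerate}
\end{thm}

The second gives the order of the modularity. It is Theorem~1.3 of~\cite{MS}, where the constants $b$ and $a(\eps)$ are left unspecified.

\begin{thm}\label{thm.rate}
For every $0<p=p(n)\le1$, whp $\q(\Gnp)<b/\sqrt{np}$, where $b=5/2$. If $0<\eps<1$ is fixed, and $np\ge1$ and $p\le1-\eps$ for all large $n$, then whp $\q(\Gnp)>a/\sqrt{np}$, where $a=\sqrt{\eps}/6$.
\end{thm}

Reichardt and Bornholdt~\cite{RB} predicted that $\q(\Gnp)\approx0.97\sqrt{(1-p)/np}$. Our two bounds, Theorems~\ref{thm.lower} and~\ref{thm.upper}, retain the factor $\sqrt{1-p}$ at no extra cost, and so also give the following.

\begin{cor}\label{cor.rate}
If $1\le np\le n-625$ for all large $n$, then
\[
\frac16\sqrt{\frac{1-p}{np}}<\q(\Gnp)<4\sqrt{\frac{1-p}{np}}\qquad\text{whp}.
\]
\end{cor}

\subsection{Previous work}

A recent survey of the area is~\cite{survey}. Here we discuss only work bearing on the proofs.

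\medskip\noindent\emph{The upper bound}\nopagebreak

\smallskip
The proof in~\cite{MS} bounds modularity by a spectral gap. It applies eigenvalue theorems of Chung, Lu and Vu to the random graph and of Coja-Oghlan to a pruned subgraph, and restores the pruned edges by a robustness lemma. Rybarczyk and Sulkowska~\cite{RS} found an elementary proof for $p=o(1)$, with $b=3.06$, or $b=2.43$ if also $np\to\infty$. They bound $e(S)$, $e(\bar S)$ and $e(S,\bar S)$ for every set $S$, with errors which must shrink with $|S|$ so that they can be summed over the parts. This takes three ranges of $|S|$ and an auxiliary analytic lemma.

Our proof is also a union bound, but it has one random variable for each set, one threshold, and no division into ranges of $|S|$. It starts from the reduction to two parts of Dinh and Thai~\cite{DT}, which Rybarczyk and Sulkowska~\cite{RSpa} used for preferential attachment graphs, and from the known description of modularity as a covariance (see for example~\cite{DYB}). The step we add is to centre the indicator of $S$ at $|S|/n$. The degree tax can then be discarded, and what is left is linear in the edges.

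\medskip\noindent\emph{The lower bound}\nopagebreak

\smallskip
The algorithm \emph{Swap} of~\cite{MS} freezes a third of the vertices, and exchanges pairs of the others according to their frozen neighbours. Its analysis uses three preliminary lemmas, the Berry--Esseen theorem, an estimate for the edges it ignores, and a separate argument for bounded $np$. Other proofs cover smaller ranges and rest on deeper results: contiguity with block models~\cite{MS}, the bisection theorem of Dembo, Montanari and Sen (see~\cite{RS}), or Alon's bisection method (see~\cite{AKS}).

From \emph{Swap} we keep the comparison made for each pair, and the idea that symmetry controls the degree tax. However, we compare each pair with \emph{all} earlier vertices. The score is then an exact function of $m$ and two sums of independent increments, and a few moments suffice. Greedy rules of this kind are well known: see~\cite{CGHS} for cuts in random graphs, \cite{PPR} for modularity in preferential attachment graphs, and~\cite{LLS} for bisections built pair by pair. The fourth moment bound on an absolute value is also standard~\cite{Berger}.

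\medskip\noindent\emph{The first two phases}\nopagebreak

\smallskip
In~\cite{MS}, part~(a) of Theorem~\ref{thm.phases} is deduced from results on component sizes in four ranges of $p$. Part~(b) uses a lemma of Luczak and McDiarmid~\cite{LM}, that the giant component has no sparse balanced cut. We replace these inputs by two rough and classical estimates, which we prove by a graph search in the manner of Krivelevich and Sudakov~\cite{KS}. For part~(b) we then delete edges at random, a device from percolation theory~\cite{ACCFR}.

\subsection{Plan of the paper}

Section~\ref{sec.sparse} treats the sparse phase and Section~\ref{sec.mid} the middle phase. The two halves of Theorem~\ref{thm.rate} are proved in Sections~\ref{sec.lower} and~\ref{sec.upper}; either proof can be read without the other sections. Theorem~\ref{thm.rate} at once gives Theorem~\ref{thm.phases}(c), and the lower bound in Theorem~\ref{thm.phases}(b). Section~\ref{sec.concl} discusses the constants.

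\section{The sparse phase: proof of Theorem~\ref{thm.phases}(a)}\label{sec.sparse}

We search $\Gnp$ in rounds. Each vertex is \emph{new}, \emph{active} or \emph{finished}, and at first all are new. If no vertex is active at the start of a round, we activate the least new vertex. We then take the least active vertex $v$, test every pair $vw$ with $w$ new, activate the neighbours found, and declare $v$ finished.

The active vertices always lie in one component, and when there are none the finished vertices form a union of components. No pair is tested twice, so we may read the answers from an infinite sequence of independent trials with success probability $p$. Let $B_N\sim\Bin(N,p)$ count the successes among the first $N$ trials.

\begin{lemma}\label{lem.sub}
If $np\le1+o(1)$, then the probability $\theta$ that two given distinct vertices lie in the same component of $\Gnp$ tends to~$0$.
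\end{lemma}

\begin{proof}
Fix $0<\eps<1$, put $k=\lceil\eps n\rceil$, and let $C$ be the component of vertex~$1$. If $|C|>k$ then the first $k$ rounds stay inside $C$ and leave some vertex active, so they find at least $k$ edges. They make at most $N=\sum_{i=1}^k(n-i)\le(1-\eps/2)kn$ tests, so $B_N\ge k$. Since $\E[B_N]\le(1-\eps/2+o(1))k$, Chebyshev's inequality shows that this has probability $o(1)$. As $\eps$ was arbitrary, $\E|C|=o(n)$; and by symmetry $\theta=(\E|C|-1)/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.phases}(a)]
The partition into components has score $1-Z/m^2$, where $Z$ counts the ordered pairs $(e,f)$ of edges in a common component. Pairs which coincide or share a vertex contribute at most $\mu(1+2np)$ to $\E[Z]$. If disjoint $e,f$ are counted, then both are present, and some end of $e$ is joined to some end of $f$ by a path using neither. By independence this has probability at most $4p^2\theta$. Hence
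\[
\E[Z]\le\mu(1+2np)+4\theta\mu^2=o(\mu^2),
\]
and Markov's inequality shows that $Z/m^2\to0$ in probability.
\end{proof}

\section{The middle phase: proof of Theorem~\ref{thm.phases}(b)}\label{sec.mid}

If the modularity is near~$1$, then deleting a few edges leaves only small components. We shall see that a random deletion would then do the same too often to be consistent with the next lemma.

\begin{lemma}\label{lem.super}
For each $c>1$ there is $\gamma>0$ such that, for large $n$, the probability that every component of $G_{n,c/n}$ has at most $\gamma n$ vertices is at most $e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $c(1-2\eps)>1+\eps$, and put $k=\lfloor\eps n\rfloor$ and $N=k(n-2k)$. Suppose that every component has at most $\eps k$ vertices. Then throughout the first $k$ rounds of the search, at most $(1+\eps)k\le2k$ vertices are finished or active. These rounds therefore make at least $N$ tests and find at most $(1+\eps)k$ edges, so $B_N\le(1+\eps)k$.

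But $\E[B_N]\ge c(1-2\eps)k$, so this is a deviation of $\Omega(n)$. Apply~\eqref{eq.bern} to $-B_N$, with $\sigma^2=cn$ and $t=\gamma n$ for a small enough $\gamma<\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.phases}(b)]
By Theorem~\ref{thm.rate}, the lower bound holds for every $\delta\le1/(7\sqrt{c_1})$.

For the upper bound, put $c=(1+c_0)/2$ and $\rho=1-c/c_0>0$, and take $\gamma$ from Lemma~\ref{lem.super}. Choose $0<\delta\le1/(7\sqrt{c_1})$ so small that
\[
c_1\sqrt\delta<\gamma\qquad\text{and}\qquad c_1\delta\ln(1/\rho)<\gamma.
\]
Form $G'$ from $G=\Gnp$ by keeping each edge independently with probability $c/(np)$. Then $G'$ is distributed as $G_{n,c/n}$, and each edge of $G$ is deleted with probability at least $\rho$.

Let $\cB$ be the event that $m\le c_1n$ and $\q(G)\ge1-\delta$. Given $G$ satisfying $\cB$, fix an optimal partition. Its edge contribution is at least $1-\delta$, so at most $c_1\delta n$ edges join different parts. Its degree tax is at most $\delta$, so each part $A$ has $e(A)\le\vol(A)/2\le c_1\sqrt\delta\,n$. With probability at least $\rho^{c_1\delta n}$ all the edges between parts are deleted. In that case each component of $G'$ has at most $c_1\sqrt\delta\,n+1\le\gamma n$ vertices, for large $n$. Lemma~\ref{lem.super} now gives
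\[
\pr(\cB)\,\rho^{c_1\delta n}\le e^{-\gamma n},
\]
so $\pr(\cB)\to0$. Since $m\le c_1n$ whp, we conclude that $\q(G)<1-\delta$ whp.
\end{proof}

\section{The $a(np)^{-1/2}$ lower bound}\label{sec.lower}

\subsection{The algorithm \emph{Greedy}}

Start with $L=R=\emptyset$, and let $k=\lfloor n/2\rfloor$. For $j=0,\dots,k-1$, step $j$ takes the vertices $u=2j+1$ and $v=2j+2$ and computes
\[
x=e(u,L),\quad y=e(v,R),\quad x'=e(v,L),\quad y'=e(u,R),\qquad T_j=(x+y)-(x'+y').
\]
If $T_j\ge0$ it adds $u$ to $L$ and $v$ to $R$, and otherwise it adds $v$ to $L$ and $u$ to $R$. If $n$ is odd, an extra step adds vertex $n$ to $L$. The output is the bisection $\cA=\{L,R\}$, found in time $O(n+m)$.

\begin{thm}\label{thm.lower}
If $1\le np\le n-625$ for all large $n$, then whp $q_\cA(\Gnp)>\frac16\sqrt{\frac{1-p}{np}}$.
\end{thm}

This contains the lower bound in Theorem~\ref{thm.rate}.

\subsection{Proof of Theorem~\ref{thm.lower}}

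We follow the two quantities
\[
Y=e(L)+e(R)-e(L,R)\qquad\text{and}\qquad D=e(L)-e(R).
\]
At the end $e(L)+e(R)=(m+Y)/2$, and the two parts have volumes $m\pm D$. So, if $m\ge1$,
\begin{equation}\label{eq.score}
2m\,q_\cA(\Gnp)=Y-D^2/m.
\end{equation}

\medskip\noindent\emph{The increments}\nopagebreak

\smallskip
Step $j$ adds $|T_j|-\one_{uv\in E}$ to $Y$. It adds $x-y$ to $D$ if $T_j\ge0$, and $x'-y'$ otherwise. These increments are determined by $4j+1$ pairs not previously examined, and $|L|=|R|=j$ at the start of the step. Thus, whatever has happened before, $x,y,x',y'$ are independent $\Bin(j,p)$ variables, independent also of $\one_{uv\in E}$. In particular the increments at different steps are independent.

Replacing $(x,y,x',y')$ by $(y,x,y',x')$ preserves the distribution and the value of $T_j$, and negates the increment of $D$. So this increment has mean~$0$. Its variance is at most $\E[(x-y)^2+(x'-y')^2]=4jp(1-p)$. The increment of $Y$ has variance at most $\E[T_j^2]+p(1-p)=(4j+1)p(1-p)$. The extra step for odd $n$ adds $e(n,L)-e(n,R)$ to $Y$, with mean~$0$, and adds $e(n,L)$ to $D$, with mean $kp$.

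In every step, each variance is at most $p(1-p)$ times the number of pairs examined. Summing,
\begin{equation}\label{eq.var}
\var(Y)\le\tbinom n2p(1-p)\le n\nu,\qquad \E[D^2]\le\tbinom n2p(1-p)+(kp)^2\le n^2p.
\end{equation}

\medskip\noindent\emph{The expected gain}\nopagebreak

\smallskip
Put $s_j=\E[T_j^2]=4jp(1-p)\le2\nu$. As $T_j$ is a sum of $2j$ independent $\{0,\pm1\}$-valued variables of mean~$0$, expanding the fourth power gives $\E[T_j^4]\le s_j+3s_j^2\le(6\nu+1)s_j$. H\"older's inequality gives $s_j^3\le(\E|T_j|)^2\,\E[T_j^4]$, and so $\E|T_j|\ge s_j/\sqrt{6\nu+1}$. Since $\sum_{j<k}s_j=2k(k-1)p(1-p)=(\frac12-o(1))n\nu$,
\begin{equation}\label{eq.mean}
\E[Y]=\sum_{j<k}\E|T_j|-kp\ \ge\ (1-o(1))\frac{n\nu}{2\sqrt{6\nu+1}}-\frac{np}2 .
\end{equation}

\medskip\noindent\emph{Completing the proof}\nopagebreak

\smallskip
Our assumptions give $\nu\ge1-1/n$. By~\eqref{eq.var} and the inequalities of Chebyshev and Markov, whp both $|Y-\E[Y]|$ and $D^2/m$ are $o(n\sqrt\nu)$. Now divide~\eqref{eq.score} by $2m=(1+o(1))n^2p$, and use~\eqref{eq.mean} and $p/\sqrt\nu\le1/\sqrt{n(1-p)}$. We find that whp
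\begin{equation}\label{eq.lower}
q_\cA(\Gnp)\ge\bigg(\frac1{2\sqrt{6+1/\nu}}-\frac1{2\sqrt{n(1-p)}}-o(1)\bigg)\sqrt{\frac{1-p}{np}} .
\end{equation}
The bracket is at least $\frac1{2\sqrt7}-\frac1{50}-o(1)$, which exceeds $\frac16$ for large $n$. \qed

\medskip
If $c\le np\le n-c$ for a large constant $c$, the bracket in~\eqref{eq.lower} is close to $\frac1{2\sqrt6}>\frac15$. Thus \emph{Greedy} has all the guarantees proved for \emph{Swap} in~\cite[Theorem~4.1]{MS}.

\section{The $b(np)^{-1/2}$ upper bound}\label{sec.upper}

We first bound the modularity of any graph by a maximum of $2^n$ weighted edge counts, and then estimate these counts in $\Gnp$. The outcome is as follows.

\begin{thm}\label{thm.upper}
For every $0<p=p(n)\le1$,
\[
\q(\Gnp)<1.7\sqrt{\frac{1-p}{np}}+\frac2{np}\qquad\text{whp}.
\]
\end{thm}

\subsection{A deterministic upper bound}

Given a graph $G=([n],E)$ and a set $S\subseteq[n]$, put
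\[
f_S=\one_S-\frac{|S|}n\qquad\text{and}\qquad X_S=\sum_{uv\in E}f_S(u)f_S(v).
\]
The function $f_S$ does not depend on the graph.

\begin{lemma}\label{lem.linear}
If $G$ has $m\ge1$ edges, then $\q(G)\le\frac4m\max_SX_S$.
\end{lemma}

\begin{proof}
Choose $(u,v)$ uniformly from the $2m$ ordered pairs of adjacent vertices. For $f:[n]\to\mathbb R$ let
\[
Q(f)=\cov\big(f(u),f(v)\big)=\E[f(u)f(v)]-\big(\E[f(u)]\big)^2,
\]
where we have used that $u$ and $v$ have the same distribution. Then $Q(\one_A)=e(A)/m-(\vol(A)/2m)^2$, so an optimal partition $\cA$ satisfies $\q(G)=\sum_{A\in\cA}Q(\one_A)$.

Since $Q$ is a quadratic form, this sum is the average of $Q(\sum_{A\in\cA}\pm\one_A)$ over all choices of signs. Hence $\q(G)\le Q(2\cdot\one_S-1)$ for some set $S$. Adding a constant to $f$ does not change the covariance, so
\[
\q(G)\le4Q(f_S)\le4\,\E[f_S(u)f_S(v)]=4X_S/m.\qedhere
\]
\end{proof}

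\subsection{Proof of Theorem~\ref{thm.upper}}

As $\q<1$, we may assume that $np\ge2$. Fix $S$ and write $f=f_S$. Then $|f|\le1$, $\sum_vf(v)=0$, and $\sum_vf(v)^2=|S|(1-|S|/n)\le n/4$. In $\Gnp$ the variable $X_S$ is a sum of independent terms, one for each pair of vertices, each within~$1$ of its mean. Also
\[
\E[X_S]=-\frac p2\sum_vf(v)^2\le0,\qquad
\var(X_S)\le\frac{p(1-p)}2\Big(\sum_vf(v)^2\Big)^2\le\frac{n\nu}{32}.
\]
Apply~\eqref{eq.bern} with $t=0.7n$ to each of the $2^n$ sets. Since $2^ne^{-0.7n}\to0$, whp
\[
4\max_SX_S\le n\sqrt{0.7\nu}+2.8n/3\le n\,(0.84\sqrt\nu+0.94).
\]
As $m=(1+o(1))n^2p/2$ whp, Lemma~\ref{lem.linear} gives the theorem. \qed

\medskip
The upper bound in Theorem~\ref{thm.rate} follows: it is trivial if $\sqrt{np}\le5/2$, and otherwise $2/(np)\le0.8/\sqrt{np}$. For the upper bound in Corollary~\ref{cor.rate}, note that $2/(np)=2\nu^{-1/2}\sqrt{(1-p)/np}$, and that $\nu\ge1-1/n$ in the stated range. All the results of Section~\ref{sec.intro} are now proved.

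\section{Concluding remarks}\label{sec.concl}

We have proved the Three Phases Theorem and the $(np)^{-1/2}$ growth rate without eigenvalues, robustness, normal approximation or the structure of the giant component. We have not revisited the other results of~\cite{MS}, such as the finer estimates in the sparse phase.

Some restriction near $p=1$ is needed in Corollary~\ref{cor.rate}, though the constant $625$ is not optimal. For $1-p=c/n$ with $c$ fixed, whp the modularity is~$0$ if $c<1$ and has order $1/n$ if $c>1$; see~\cite{zero}.

\medskip\noindent\emph{What is the right constant?}\nopagebreak

\smallskip
For large fixed $c$, whp $\sqrt c\,\q(G_{n,c/n})$ is at least $0.76$ by~\cite{RS}, and at most $1.71$ by Theorem~\ref{thm.upper}. A bipartition $\{S,\bar S\}$ has score $2Q(f_S)\le2X_S/m$, so the same proof bounds the score of every bipartition by $0.86/\sqrt c$ whp. Thus the value $0.97$ predicted in~\cite{RB} can be reached only with more than two parts. It would be interesting to find an equally short argument which avoids the factor~$2$ paid for passing to bipartitions.

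\end{document}
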